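# A Short Proof of the Minimax Rate for Transfer Learning in Classification under Distributed Differential Privacy

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper gives a short proof of the theorem of Auddy, Cai and Chakraborty on the minimax excess risk of nonparametric classification under posterior drift and distributed differential privacy. Sample sizes, privacy budgets and transfer exponents may all differ between servers, and the number of servers may grow.

The upper bound follows from one exponential moment of a weighted vote. For the lower bound we differentiate the acceptance probability of a test along a line segment and apply the Cauchy–Schwarz inequality. No coupling, information divergence or Gaussian process is used. The argument also removes the logarithmic gap in the original theorem and shows that pure differential privacy attains the optimal rate.

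## 1. Introduction

An institution that trains a classifier often has few observations of its own, while other institutions hold many observations from related populations. Transfer learning seeks to exploit such data. When the records are confidential, each holder can share only a randomized summary, and differential privacy (Dwork et al., 2006) is the usual standard for such summaries. Two questions then arise: how should the summaries be combined, and how accurate can the resulting classifier be?

Auddy, Cai and Chakraborty (2026a), referred to below as ACC, answered both questions in the posterior drift model of Cai and Wei (2021). Suppose that server $j$ has $n_j$ observations, privacy budget $(\varepsilon_j,\delta_j)$ and relative signal exponent $\gamma_j$. Server $0$ is the target, and $\gamma_0=1$. With smoothness $\beta$, margin exponent $\alpha$ and dimension $d$, let $r>0$ solve

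$$
F(r):=\sum_{j=0}^m\big(n_j\wedge n_j^2\varepsilon_j^2r^d\big)\,r^{2\beta\gamma_j+d}=1. \tag{1}
$$

Their main result (Theorem 3.4; we use the numbering of the arXiv version) states that the minimax excess risk is $r^{\beta(1+\alpha)}\wedge1$, up to a power of $\log(1/\min_j\delta_j)$, when $\sum_jn_j\delta_j\to0$.

ACC obtain the upper bound by perturbing kernel estimators with Gaussian processes, calibrated in a reproducing kernel Hilbert space as in Hall et al. (2013). Their lower bound rests on a data processing inequality that bounds the total variation between transcript laws by privacy terms and Kullback–Leibler terms. It extends work of Cai, Chakraborty and Vuursteen (2024), who use a coupling in the manner of Karwa and Vadhan (2018). Coupling is also the route in the recent two-point bound of Ng et al. (2026), who combine it with techniques of Duchi et al. (2018). A second line of work bounds the information that transcripts carry about the score (Cai, Chakraborty and Vuursteen, 2024; Li et al., 2024; Auddy et al., 2026b). Such bounds typically require $\delta_j$ to be small in terms of $\varepsilon_j$, which the theorem of ACC does not assume.

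Our proof is based on two observations.

* **Upper bound.** Equation (1) says that a suitably weighted sum of noisy local label counts has signal and noise both of order one. Markov's inequality for one fixed exponential moment therefore suffices, and no tail regimes have to be distinguished.
* **Lower bound.** There is no need to compare the laws of the transcripts. Along the segment joining two hypotheses, the derivative of the acceptance probability of a test is its covariance with the score. The test splits into orthogonal increments, one for each server. These increments are bounded, so the definition of privacy applies to them directly, and orthogonality produces the sum in (1).

Several ingredients come from earlier work. Laplace noise on overlapping windows was used by Berrett and Butucea (2019) for locally private classification, and our weights are those of ACC. Bounding the covariance between a private output and the score of one record is the basic step of fingerprinting and score attack arguments (Bun et al., 2014; Cai, Wang and Zhang, 2023). Our orthogonal decomposition plays the role of the chain rule for Fisher information in Barnes et al. (2020). Averaging over a hypercube is due to Assouad (1983). The slicing by margin and the hard distributions are adapted from Audibert and Tsybakov (2007) and Cai and Wei (2021). What we contribute is the way these steps are combined, which makes the whole proof short and self-contained.

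Section 2 describes the model and Section 3 states the rates. Section 4 presents the classifier and the testing inequality behind the lower bound. Section 5 contains closing remarks. All proofs are given in full in the Appendix.

## 2. Problem Formulation

For $j=0,\dots,m$, server $j$ holds a sample $Z^{(j)}$ of $n_j\ge1$ i.i.d. records $Z_i^{(j)}=(X_i^{(j)},Y_i^{(j)})$ from a law $P_j$ on $[0,1]^d\times\{0,1\}$. The samples are independent. Each source $j\ge1$ produces a transcript $T^{(j)}$ from $Z^{(j)}$. The target then produces $T^{(0)}$ from $Z^{(0)}$ and $T^{(1)},\dots,T^{(m)}$. The servers randomize independently, and the classifier $\hat f$ is a function of $T^{(0)}$.

**Definition 2.1 (Distributed Privacy).** Let $\varepsilon_j\in(0,\infty]$ and $\delta_j\ge0$. We write $\hat f\in\mathcal M(\boldsymbol\varepsilon,\boldsymbol\delta)$ if, for every $j$, every event $E$ and all samples $z,z'$ that differ in one record,

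$$
\mathbb P\big(T^{(j)}\in E\mid Z^{(j)}=z\big)\le e^{\varepsilon_j}\,\mathbb P\big(T^{(j)}\in E\mid Z^{(j)}=z'\big)+\delta_j .
$$

For $j=0$ this is required for each fixed value of the source transcripts. The value $\varepsilon_j=\infty$ imposes no constraint.

Let $P_j^X$ be the covariate law, and put $\phi_j(x)=P_j(Y=1\mid X=x)-\frac12$. The Bayes rule for the target is $f^*=\mathbf 1(\phi_0\ge0)$. The excess misclassification risk of $\hat f$ over $f^*$ is

$$
\mathcal E_0(\hat f)=2\int|\phi_0(x)|\;\mathbb P\big(\hat f(x)\ne f^*(x)\big)\,dP_0^X(x). \tag{2}
$$

**Definition 2.2 (Posterior Drift Class).** Let $0<\beta\le1$, $\alpha\ge0$ and $\alpha\beta\le d$. The class $\Pi$ consists of the tuples $(P_0,\dots,P_m)$ with the following properties.

1. *Relative signal exponent.* For every $j$, $\operatorname{sign}\phi_j=\operatorname{sign}\phi_0$ and $|\phi_j|\ge C_j|\phi_0|^{\gamma_j}$ on $[0,1]^d$. Here $C_j,\gamma_j>0$ and $C_0=\gamma_0=1$.
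2. *Hölder smoothness.* $|\phi_0(x)-\phi_0(x')|\le L\|x-x'\|^\beta$ on $[0,1]^d$.
3. *Margin.* $P_0^X(|\phi_0|\le t)\le C_\alpha t^\alpha$ for all $t>0$.
4. *Strong density.* The laws $P_j^X$ have a common compact support $A$, on which their densities lie in $[g_{\min},g_{\max}]\subset(0,\infty)$. Moreover, $\operatorname{vol}(A\cap B(x,s))\ge c_\mu\operatorname{vol}B(x,s)$ for every Euclidean ball with $x\in A$ and $0<s\le r_\mu$.

The minimax risk is

$$
\mathcal R=\inf_{\hat f\in\mathcal M(\boldsymbol\varepsilon,\boldsymbol\delta)}\ \sup_{(P_0,\dots,P_m)\in\Pi}\mathcal E_0(\hat f).
$$

By the *model constants* we mean $d,\alpha,\beta,L,C_\alpha,g_{\min},g_{\max},c_\mu,r_\mu$, together with $\gamma_{\min}=\min_j\gamma_j$, $C_{\min}=\min_jC_j$ and $C_{\max}=\max_jC_j$, where $0\le j\le m$.

**Remark 2.1.** Any lower bound presupposes that the constants defining $\Pi$ are compatible. For example, $\Pi$ is empty if $g_{\max}<1$, if $c_\mu>1$ or if $C_\alpha<1$. ACC leave this implicit. For lower bounds we take $g_{\max}>1$, with $c_\mu$ small enough and $C_\alpha$ large enough in terms of the other model constants. Explicit thresholds are given in (11). The upper bound holds for all values of the constants.

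## 3. Main Results

We begin with identical sources, for which the rate is explicit, and then state the general theorem.

### 3.1 Minimax Rates for Homogeneous Sources

**Theorem 3.1.** *Suppose that $(n_j,\varepsilon_j,\delta_j,\gamma_j)=(n,\varepsilon,\delta,\gamma)$ for $1\le j\le m$, and that $n_0\delta_0+mn\delta\le1$. If $m\wedge\varepsilon=O(1)$ or $\varepsilon=\infty$, then*

$$
\mathcal R\asymp1\wedge\Big\{\Big(n_0^{\frac1{2\beta+d}}\wedge(n_0^2\varepsilon_0^2)^{\frac1{2\beta+2d}}\Big)+\Big((mn)^{\frac1{2\beta\gamma+d}}\wedge(mn^2\varepsilon^2)^{\frac1{2\beta\gamma+2d}}\Big)\Big\}^{-\beta(1+\alpha)} .
$$

### 3.2 Minimax Rates for Heterogeneous Servers

The function $F$ in (1) increases continuously and strictly from $0$ to $\infty$, so $r$ is well defined. Put $\rho=r\wedge1$. To track how the constant in the lower bound depends on very large budgets, let $K\ge1$ be any number such that

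$$
\#\big\{j:\ K<\varepsilon_j<(n_j\rho^d)^{-1/2}\big\}\le K. \tag{3}
$$

Both $K=m+1$ and $K=\max(\{1\}\cup\{\varepsilon_j:\varepsilon_j<\infty\})$ always satisfy (3).

**Theorem 3.2.** *If $\sum_{j=0}^mn_j\delta_j\le1$, then*

$$
c\,\big(r^{\beta(1+\alpha)}\wedge1\big)\ \le\ \mathcal R\ \le\ C\,\big(r^{\beta(1+\alpha)}\wedge1\big).
$$

*Here $C$ depends only on the model constants, and $c>0$ depends only on the model constants and $K$.*

This is the main theorem of ACC, with their logarithmic factor $L_N$ replaced by $1$. The first choice of $K$ gives a constant $c$ that is free of all sample sizes and budgets. The second gives a constant that is free of the sample sizes and of $m$, with any number of public servers allowed. The next proposition shows that no proof can give a constant that is uniform in $m$ and in the budgets simultaneously.

**Proposition 3.3.** *Let $N=m+1$, and let $n_j=\gamma_j=C_j=1$ and $\varepsilon_j=4\log N$ for all $j$. Then, for any $\boldsymbol\delta$, we have $\mathcal R/\rho^{\beta(1+\alpha)}\to0$ as $N\to\infty$.*

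This reflects the known fact that locally private rates change form for large budgets; see, for example, Canonne and Gentle (2024).

## 4. An Optimal Classification Procedure

Theorem 3.2 is the combination of Theorems 4.2 and 4.3 below.

### 4.1 Classifier

If $r>1$, a constant classifier attains the upper bound, since $\mathcal E_0\le1$. Assume therefore that $r\le1$.

Consider the cubes $Q=r(k+[0,1)^d)$, $k\in\mathbb Z^d$, that meet $[0,1]^d$. Let $Q^*=r(k+[-1,2)^d)$ be the union of $Q$ and its neighbours. For each $Q$, server $j$ computes

$$
H_Q^{(j)}=3^{-d}\sum_{i=1}^{n_j}\Big(Y_i^{(j)}-\frac12\Big)\mathbf 1\big(X_i^{(j)}\in Q^*\big)+\frac{\xi_{j,Q}}{\varepsilon_j},
$$

where the $\xi_{j,Q}$ are independent with density $\frac12e^{-|u|}$. Each source sends $T^{(j)}=(H_Q^{(j)})_Q$. The target releases the votes $T^{(0)}=(V_Q)_Q$, where

$$
V_Q=\frac12\sum_{j=0}^mw_jH_Q^{(j)},\qquad w_j=\big(1\wedge n_j\varepsilon_j^2r^d\big)\,r^{\beta\gamma_j}\le1 .
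$$

The classifier is

$$
\hat f(x)=\mathbf 1(V_Q\ge0)\qquad\text{for }x\in Q. \tag{4}
$$

The weights satisfy

$$
\sum_{j=0}^mw_j\,n_jr^{d+\beta\gamma_j}=1,\qquad\sum_{j=0}^mw_j^2\big(n_jr^d\vee\varepsilon_j^{-2}\big)=1, \tag{5}
$$

because each sum agrees with (1) term by term. The first identity normalizes the signal in $V_Q$ and the second normalizes the noise.

**Proposition 4.1.** *The classifier (4) belongs to $\mathcal M(\boldsymbol\varepsilon,\mathbf 0)$, and hence to $\mathcal M(\boldsymbol\varepsilon,\boldsymbol\delta)$ for every $\boldsymbol\delta$.*

**Theorem 4.2.** *The classifier (4) satisfies $\sup_\Pi\mathcal E_0(\hat f)\le Cr^{\beta(1+\alpha)}$, where $C$ depends only on the model constants.*

### 4.2 Minimax Lower Bound

Privacy enters the lower bound only through the following lemma. It concerns two hypotheses that differ, at server $j$, by a relative amount of order $\tau_j$ on a set of probability at most $p$.

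**Lemma 1.** *For $0\le j\le m$ and $-1\le t\le1$, let $P_j^t=(1+tv_j)P_j^0$ be probability measures with*

$$
|v_j|\le\tau_j\le\tfrac12,\qquad P_j^0(v_j\ne0)\le p .
$$

*Let $K\ge1$ be such that at most $K$ indices satisfy $K<\varepsilon_j<(n_jp)^{-1/2}$. Write $\mathbb E_t$ for expectation when each server $j$ samples from $P_j^t$. Then every $[0,1]$-valued function $\psi$ of transcripts obeying Definition 2.1 satisfies*

$$
|\mathbb E_1\psi-\mathbb E_{-1}\psi|\le2e^K\Big\{\sum_{j=0}^m\tau_j^2\big(n_jp\wedge n_j^2\varepsilon_j^2p^2\big)\Big\}^{1/2}+4p\sum_{j=0}^m\tau_jn_j\delta_j .
$$

When $p=\rho^d$ and $\tau_j$ is a small multiple of $\rho^{\beta\gamma_j}$, the sum in braces is a small multiple of $F(\rho)\le1$. Thus no private protocol can reliably find the sign of a bump of $\phi_0$ whose width is a small multiple of $\rho$. Placing as many such bumps as the margin condition allows gives the following bound.

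**Theorem 4.3.** *If $\sum_jn_j\delta_j\le1$ and $K$ satisfies (3), then $\mathcal R\ge c\rho^{\beta(1+\alpha)}$, where $c>0$ depends only on the model constants and $K$.*

## 5. Discussion

The upper bound uses $\boldsymbol\delta=\mathbf 0$, while the lower bound allows $\sum_jn_j\delta_j\le1$. For bounded $K$, approximate privacy in this range therefore improves the minimax risk by at most a constant factor. The same is true of sequential interaction, because the proof of Lemma 1 lets each server read all earlier transcripts.

The classifier (4) uses $\beta$ and the exponents $\gamma_j$, as does the classifier in the minimax theorem of ACC. Their results on adaptation to these parameters are separate from that theorem and are not treated here. Proposition 3.3 also raises the question of what should replace (1) when many small servers have diverging budgets.

## Appendix: Proofs

### A.1 Proof of Proposition 4.1

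A point lies in at most $3^d$ of the sets $Q^*$. Replacing one record therefore moves the noiseless part of $(H_Q^{(j)})_Q$ by at most $2\cdot3^d\cdot3^{-d}/2=1$ in $\ell_1$ norm. For finite $\varepsilon_j$, the noise vector has density proportional to $\exp(-\varepsilon_j\|u\|_1)$, and such a shift changes this density by a factor of at most $e^{\varepsilon_j}$. For fixed source transcripts, $T^{(0)}$ is a function of $(H_Q^{(0)})_Q$, so it inherits the same guarantee. ∎

### A.2 Proof of Theorem 4.2

Fix $x\in A\cap Q$ with $\phi_0(x)\ne0$, and write $\phi_0(x)=s\,t\,r^\beta$ with $s\in\{\pm1\}$ and $t>0$. An error at $x$ implies $sV_Q\le0$. Below, $c_1,c_2,C'$ are positive and depend only on the model constants.

**Noise.** Write $sV_Q=\sum_{i,j}U_{ij}+\sum_ju_j\xi_{j,Q}$, where $U_{ij}$ is the contribution of the record $Z_i^{(j)}$ and $u_j=sw_j/(2\varepsilon_j)$. The summands are independent. We have $|U_{ij}|\le3^{-d}w_j\mathbf 1(X_i^{(j)}\in Q^*)\le1$, and hence $\mathbb EU_{ij}^2\le g_{\max}w_j^2r^d$. The second identity in (5) gives

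$$
\sum_{i,j}\mathbb EU_{ij}^2\le g_{\max},\qquad\sum_ju_j^2\le\frac14 .
$$

Since $e^{-u}\le1-u+u^2$ for $|u|\le1$, we have $\mathbb Ee^{-U_{ij}}\le\exp(-\mathbb EU_{ij}+\mathbb EU_{ij}^2)$. The Laplace variables contribute the factor $\prod_j(1-u_j^2)^{-1}\le(1-\sum_ju_j^2)^{-1}\le4/3$. Therefore

$$
\mathbb P(sV_Q\le0)\le\mathbb Ee^{-sV_Q}\le\tfrac43\exp\big(g_{\max}-s\,\mathbb EV_Q\big). \tag{6}
$$

**Signal.** Suppose that $t\ge t_0:=2+4L\sqrt d$. Every point of $Q^*$ is within $2\sqrt d\,r$ of $x$, so smoothness gives $s\phi_0\ge(t/2)r^\beta$ on $A\cap Q^*$. As $t/2\ge1$, it follows that $s\phi_j\ge C_{\min}(t/2)^{\gamma_{\min}}r^{\beta\gamma_j}$ on this set, for every $j$. Also, $Q^*\supset B(x,r\wedge r_\mu)$ and $r\le1$, so the strong density condition gives $P_j^X(Q^*)\ge c_1r^d$. By the first identity in (5),

$$
s\,\mathbb EV_Q=\frac{3^{-d}}2\sum_jw_jn_j\int_{Q^*}s\phi_j\,dP_j^X\ \ge\ c_2t^{\gamma_{\min}}\sum_jw_jn_jr^{d+\beta\gamma_j}=c_2t^{\gamma_{\min}} .
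$$

Together with (6), this yields $\mathbb P(\hat f(x)\ne f^*(x))\le C'\exp(-c_2t^{\gamma_{\min}})$. After enlarging $C'$, the bound also holds for $0<t<t_0$.

**Integration.** Split the integral (2) over the sets $\{(k-1)r^\beta<|\phi_0|\le kr^\beta\}$, $k\ge1$. The margin condition gives

$$
\mathcal E_0(\hat f)\le2C'C_\alpha\,r^{\beta(1+\alpha)}\sum_{k\ge1}k^{1+\alpha}\exp\big(-c_2(k-1)^{\gamma_{\min}}\big),
$$

and the series converges. ∎

### A.3 Proof of Lemma 1

Relabel the target as server $m+1$, so that the servers speak in the order $1,\dots,m+1$. Fix $t$, and let $\mathbb E$ and $\|\cdot\|$ denote expectation and $L^2$ norm at this value of $t$. Put

$$
I_j=\tau_j^2\big(n_jp\wedge n_j^2\varepsilon_j^2p^2\big),\qquad I=\sum_jI_j .
$$

**Step 1: one increment for each server.** The score of one record is $s_j=v_j/(1+tv_j)$. Under $P_j^t$ it has mean zero, and

$$
\mathbb E|s_j|=\int|v_j|\,dP_j^0\le\tau_jp,\qquad\mathbb Es_j^2=\int\frac{v_j^2}{1+tv_j}\,dP_j^0\le2\tau_j^2p .
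$$

Let $S_j=\sum_is_j(Z_i^{(j)})$. Define $M_j=\mathbb E[\psi\mid T^{(1)},\dots,T^{(j)}]$, with $M_0=\mathbb E\psi$, and $D_j=M_j-M_{j-1}$. These martingale increments satisfy $\mathbb ED_j=0$ and $|D_j|\le1$. By orthogonality,

$$
\sum_j\|D_j\|^2=\operatorname{Var}\psi\le\tfrac14 . \tag{7}
$$

The likelihood of the data relative to $t=0$ is the polynomial $\prod_{i,j}(1+tv_j(Z_i^{(j)}))$. Differentiating it gives the first equality in

$$
\frac d{dt}\mathbb E_t\psi=\sum_j\mathbb E[\psi S_j]=\sum_j\mathbb E[M_jS_j]=\sum_j\mathbb E[D_jS_j]. \tag{8}
$$

The second equality holds because the later transcripts are independent of $Z^{(j)}$ given $T^{(1)},\dots,T^{(j)}$. The third holds because $S_j$ is centred and independent of $M_{j-1}$.

**Step 2: privacy.** Let $\varepsilon_j<\infty$, and let $g$ be a $[0,1]$-valued function of $T^{(1)},\dots,T^{(j)}$. Let $\bar g(z)$ be its expectation when the record $Z_i^{(j)}$ is set to $z$. Apply Definition 2.1 to the level sets of $g$, and integrate over the level, the other records and the earlier transcripts. The last two are independent of $Z_i^{(j)}$, so

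$$
\bar g(z)\le e^{\varepsilon_j}\bar g(z')+\delta_j\qquad\text{for all }z,z' .
$$

Averaging over either argument gives $e^{-\varepsilon_j}(\mathbb Eg-\delta_j)\le\bar g(z)\le e^{\varepsilon_j}\mathbb Eg+\delta_j$. Hence

$$
|\bar g(z)-\mathbb Eg|\le(e^{\varepsilon_j}-1)\,\mathbb Eg+\delta_j .
$$

Apply this to the positive and negative parts of $D_j$, which have equal means. We obtain $|\mathbb E[D_j\mid Z_i^{(j)}]|\le(e^{\varepsilon_j}-1)\mathbb E|D_j|+2\delta_j$, and the left side is also at most $1$. Multiplying by $|s_j(Z_i^{(j)})|$, taking expectations and summing over $i$ gives

$$
|\mathbb E[D_jS_j]|\le n_j\tau_jp\,\min\big\{1,\ (e^{\varepsilon_j}-1)\|D_j\|+2\delta_j\big\}. \tag{9}
$$

**Step 3: summation.** All but at most $K$ servers satisfy

$$
|\mathbb E[D_jS_j]|\le e^K\sqrt{I_j}\,\|D_j\|+2p\tau_jn_j\delta_j . \tag{10}
$$

Indeed, if $\varepsilon_j\ge(n_jp)^{-1/2}$, then $\|S_j\|^2\le2n_j\tau_j^2p=2I_j$, and (10) follows from the Cauchy–Schwarz inequality. Otherwise $\sqrt{I_j}=n_j\tau_jp\,\varepsilon_j$. If in addition $\varepsilon_j\le K$, then (10) follows from (9) and $e^{\varepsilon_j}-1\le e^K\varepsilon_j$.

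The remaining servers have $K<\varepsilon_j<(n_jp)^{-1/2}$, so there are at most $K$ of them. By (9), each contributes at most $n_j\tau_jp\le\sqrt I/K$. Summing in (8), and using the Cauchy–Schwarz inequality with (7), we find

$$
\Big|\frac d{dt}\mathbb E_t\psi\Big|\le\Big(\frac{e^K}2+1\Big)\sqrt I+2p\sum_j\tau_jn_j\delta_j .
$$

Since $e^K/2+1\le e^K$, integrating over $t\in[-1,1]$ proves the lemma. ∎

### A.4 Proof of Theorem 4.3

As $g_{\max}>1$, we can fix $\theta\in(0,1)$ with $\theta^{-d}\in[g_{\min},g_{\max}]$. Put $b=(1-\theta)/2$ and $a=(L/2)\wedge(2C_{\max})^{-1/\gamma_{\min}}$, so that $C_ja^{\gamma_j}\le\frac12$ for all $j$. The thresholds referred to in Remark 2.1 are

$$
c_\mu\le\Big(\frac{\theta}{4(\sqrt d\vee r_\mu)}\Big)^d,\qquad C_\alpha\ge\Big(\frac3{\theta b}\Big)^da^{-\alpha}. \tag{11}
$$

**Step 1: the distributions.** Set

$$
\tau=e^{-K}/8,\qquad\lambda=\tau^{1/(\beta\gamma_{\min})},\qquad h=1/\lceil1/(\lambda\rho)\rceil,
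$$

so that $\lambda\rho/2\le h\le\lambda\rho$. Divide $[0,1]^d$ into cubes of side $h$. Let $A$ be the union of the concentric closed cubes of side $\theta h$. Every server has the uniform law $P^X$ on $A$ as its covariate law.

Let $\kappa=\alpha\beta/d\in[0,1]$ and $\ell=h\lceil h^{\kappa-1}\rceil$. Then $h^\kappa\le\ell\le1\wedge2h^\kappa$. Call a grid cube *active* if it lies in $[0,\ell]^d$. Let $\Delta(x)\in[0,1]$ be the sup-norm distance from $x$ to the union of the boundaries of the active cubes. Note that $\Delta\ge bh$ on $A$, and that $\Delta\le h$ on each active cube.

Assign a sign $\sigma_Q$ to each active cube $Q$. Put $\sigma(x)=\sigma_Q$ in the interior of $Q$, and $\sigma(x)=1$ at all other points. Define

$$
\phi_j(x)=\sigma(x)\,C_j\big(a\Delta(x)^\beta\big)^{\gamma_j}\in\big[-\tfrac12,\tfrac12\big],\qquad0\le j\le m .
$$

**Step 2: membership in $\Pi$.** The relative signal condition holds with equality.

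*Smoothness.* If $\sigma(x)=\sigma(x')$, we use $|\Delta(x)^\beta-\Delta(x')^\beta|\le\|x-x'\|^\beta$. Otherwise the segment from $x$ to $x'$ meets the boundary of an active cube, so $\Delta(x)$ and $\Delta(x')$ are both at most $\|x-x'\|$. In either case $|\phi_0(x)-\phi_0(x')|\le2a\|x-x'\|^\beta\le L\|x-x'\|^\beta$.

*Margin.* For $bh\le u\le1$ we have $\ell+u\le3u^\kappa/b$, and hence

$$
P^X(\Delta\le u)\le\theta^{-d}(\ell+u)^d\le\Big(\frac3{\theta b}\Big)^du^{\alpha\beta}.
$$

The final bound also holds for $u<bh$, where the probability is zero, and for $u>1$, where the bound exceeds one. Now take $u=(t/a)^{1/\beta}$ and use (11).

*Strong density.* The density on $A$ is $\theta^{-d}$. Write $A=A_1^d$. For $y\in A_1$ and $0<u\le1$, the set $A_1\cap[y-u,y+u]$ has length at least $\theta u/2$. For $u\le h$, the component of $y$ alone contributes at least $u\wedge\theta h$. For $u>h$, the interval $[y-u,y+u]\cap[0,1]$ contains $\lfloor u/h\rfloor\ge u/(2h)$ non-overlapping intervals of length $h$, each of which contributes $\theta h$.

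Now let $x\in A$, $s\le r_\mu$ and $u=s/(\sqrt d\vee r_\mu)$. The ball $B(x,s)$ contains $x+[-u,u]^d$, so it meets $A$ in volume at least $(\theta u/2)^d$. By (11), this is at least $c_\mu(2s)^d\ge c_\mu\operatorname{vol}B(x,s)$.

**Step 3: the risk.** Fix $\hat f\in\mathcal M(\boldsymbol\varepsilon,\boldsymbol\delta)$, an active cube $Q$, a point $x_0\in A\cap Q$, and all signs other than $\sigma_Q$. The two laws at server $j$ corresponding to $\sigma_Q=\pm1$ are $(1\pm v_j)P_j^0$, where $P_j^0$ is their average and

$$
v_j(x,y)=2(2y-1)\,|\phi_j(x)|\,\mathbf 1(x\in Q).
$$

We have $|v_j|\le h^{\beta\gamma_j}\le\tau\rho^{\beta\gamma_j}$ and $P_j^0(v_j\ne0)\le h^d\le\rho^d$. Apply Lemma 1 with $\psi=\hat f(x_0)$, $\tau_j=\tau\rho^{\beta\gamma_j}$ and $p=\rho^d$. Since $F(\rho)\le1$,

$$
|\mathbb E_1\psi-\mathbb E_{-1}\psi|\le2e^K\tau\sqrt{F(\rho)}+4\tau\sum_jn_j\delta_j\le\tfrac12 .
$$

The two error probabilities at $x_0$ are $1-\mathbb E_1\psi$ and $\mathbb E_{-1}\psi$, so their average is at least $1/4$.

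Finally, average (2) over all sign vectors. The active cubes have total mass $\ell^d\ge h^{\alpha\beta}$, and $|\phi_0|\ge a(bh)^\beta$ on $A$. Therefore

$$
\sup_\Pi\mathcal E_0(\hat f)\ \ge\ 2\cdot a(bh)^\beta\cdot\frac14\cdot h^{\alpha\beta}\ \ge\ \frac{ab^\beta}2\Big(\frac{\lambda\rho}2\Big)^{\beta(1+\alpha)} .
$$

This proves Theorem 4.3. With Proposition 4.1 and Theorem 4.2, it completes the proof of Theorem 3.2. ∎

### A.5 Proof of Theorem 3.1

Condition (3) holds with $K=m+1$, with $K=1\vee\varepsilon$ if $\varepsilon$ is finite, and with $K=1$ if $\varepsilon=\infty$. So $K$ can be taken bounded.

Split $F$ into its target part and its source part, and let $r_T$ and $r_S$ be the points at which these parts equal $1$ (with $r_S=\infty$ if $m=0$). The two summands in the braces of the theorem are $1/r_T$ and $1/r_S$. Each part of $F$ shrinks by a factor of at least $2$ when its argument is multiplied by $2^{-1/d}$. Hence $2^{-1/d}(r_T\wedge r_S)\le r\le r_T\wedge r_S$, so $1/r\asymp1/r_T+1/r_S$. The claim now follows from Theorem 3.2. ∎

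### A.6 Proof of Proposition 3.3

Let $N\ge2^{d+1}$. Consider the classifier (4) built for infinite budgets, whose cubes have side $N^{-1/(2\beta+d)}$. It uses each record only through the pair formed by its cube and its label. This pair takes at most $2^{d+1}N\le N^2$ values.

Let each server, with probability $N^{-2}$, first replace its pair by a uniformly random one, as in randomized response (Warner, 1965). Every output then has probability between $N^{-4}$ and $1$, so the protocol is $(4\log N,0)$-private at every server. With probability at least $1-1/N$, no pair is replaced. By Theorem 4.2 and $\alpha\beta\le d$,

$$
\mathcal R\le CN^{-\frac{\beta(1+\alpha)}{2\beta+d}}+N^{-1}\le(C+1)N^{-\frac{\beta(1+\alpha)}{2\beta+d}} .
$$

On the other hand, (1) with $\varepsilon_j=4\log N$ gives $\rho\ge(16N\log^2N)^{-1/(2\beta+2d)}$. Hence $\mathcal R/\rho^{\beta(1+\alpha)}\to0$. ∎
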